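\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\spt}{\mathcal{S}_{+,\times}}
\newcommand{\smt}{\mathcal{S}_{\max,\times}}
\newcommand{\ssum}{\sideset{}{^{\mathcal{S}}}\sum}
\newcommand{\fwd}{\sqsubseteq_{\mathbf{F}}}
\newcommand{\bwd}{\sqsubseteq_{\mathbf{B}}}
\newcommand{\fin}{\sqsubseteq_{\mathbf{BF}}^{\mathrm{fin}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
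\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\begin{frontmatter}
\title{Completeness of Quantitative Simulations by Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulation matrices are finite witnesses of language inclusion between weighted automata. They are incomplete, as they must be, since inclusion is undecidable. We prove that they become complete, up to a fixed factor per transition, when they are applied to tensor powers. Over the plus-times and max-plus semirings, $L(\A)\sqsubseteq L(\B)$ holds if and only if, for every $k$, one backward and one forward simulation lead from $\A^{\otimes k}$ through a finite automaton to $\kappa\cdot\B^{\otimes k}$. The constant $\kappa$ depends on $\B$ only. Consequently every inclusion that survives a small uniform increase of the transition weights of $\A$ has a finite simulation proof, and the inclusions left without one form a null set. For weighted \emph{tree} automata we prove the opposite: no sound and effective proof method establishes all such robust inclusions.
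\end{abstract}
\end{frontmatter}

\section{Introduction}
A quantitative correctness claim often compares two finite-state descriptions: on every behavior, the probability or cost given by the first should not exceed that given by the second. Such a claim concerns infinitely many behaviors, so one asks for a finite and locally checkable proof. This paper determines how much can be proved in this way by \emph{simulations}.

\subsection{Weighted Language Inclusion}
A weighted automaton $\A$ assigns a number $L(\A)(w)$ to each finite word $w$. Over the \emph{plus-times} semiring, the weights of a run are multiplied and the runs are added up. This covers probabilistic automata and labeled Markov chains. Over the \emph{max-plus} semiring, the weights of a run are added and the best run is taken. \emph{Language inclusion} $L(\A)\sqsubseteq L(\B)$ means that $L(\A)(w)\le L(\B)(w)$ for all $w$. It is undecidable over both semirings~\cite{BC03,Krob94}.

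\subsection{Simulation and Its Incompleteness}
Urabe and Hasuo~\cite{UH17}, building on~\cite{LV95,Has06}, proposed to establish inclusion by a \emph{forward} or \emph{backward simulation matrix}, that is, by a solution of a system of linear inequalities over the semiring. They also introduced \emph{partial execution}, a transformation of automata that makes such solutions more likely to exist, and showed that the resulting method is still incomplete. Completeness is known for a backward simulation followed by a forward one, but only if the automaton in the middle may be infinite.

Undecidability rules out a finitary method that proves every inclusion. It leaves open whether finite simulations can prove the \emph{robust} inclusions, those that persist when all transition weights of $\A$ are multiplied by some $\lambda>1$. As they stand, they cannot. The inequality
\begin{equation}\label{eq:intro}
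 (3/2)^{|w|}\;\le\;4^{|w|_a}+4^{|w|_b}\qquad(w\in\{a,b\}^*),
\end{equation}
where $|w|_a$ counts the letters $a$ in $w$, is a robust inclusion between a one-state and a two-state automaton. No finite chain of simulations and partial executions between these automata proves it (Example~\ref{ex:incomplete}).

\subsection{Contribution: Completeness by Tensor Powers}
After both sides of~\eqref{eq:intro} are squared, the cross term $4^{|w|_a}\cdot4^{|w|_b}=4^{|w|}$ proves it. Raising a weighted language to the $k$-th power corresponds to taking the $k$-th \emph{tensor power} $\A^{\otimes k}$ of the automaton. Our main result is that this one additional transformation always suffices.

\begin{itemize}
\item \emph{Completeness} (Theorem~\ref{thm:main}). There is an explicit constant $\kappa_\B$ such that
\[
 L(\A)\sqsubseteq L(\B)\quad\Longleftrightarrow\quad
 \A^{\otimes k}\fin\kappa_\B\cdot\B^{\otimes k}\ \text{ for all }k\ge1 .
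\]
Here $\fin$ denotes a backward simulation followed by a forward one through a \emph{finite} automaton, and $\kappa_\B$ multiplies the transition weights. No assumption is made on ambiguity, connectivity or the pattern of zero weights. The loss per copy of $\B$ is $\kappa_\B^{1/k}=1+O(1/k)$, and this order is optimal.
\item \emph{Finite proofs for almost all inclusions} (Corollaries~\ref{cor:robust} and~\ref{cor:null}). Every robust inclusion satisfies $\A^{\otimes k}\fin\B^{\otimes k}$ for all large $k$. The inclusions that are not robust form a nowhere dense null set.
\item \emph{Impossibility for trees} (Theorem~\ref{thm:tree}). The soundness of simulations carries over to weighted tree automata~\cite{UH17}, but completeness does not. For trees it is undecidable to tell robustly true inclusions from robustly false ones.
\end{itemize}

The closest earlier result is the algorithm of Colcombet and Daviaud~\cite{CD16} for the approximate comparison of tropical word automata. The decidability of that problem also follows from Theorem~\ref{thm:main}. What the theorem adds is that a true inclusion always has a local proof, of the same form for both semirings. Theorem~\ref{thm:tree} shows that approximate comparison does not extend to trees.

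\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dom} relates finite simulations to a condition on paths that we call blockwise domination. The completeness theorem is stated and proved in Section~\ref{sec:main}, using a rescaling lemma whose proof occupies Section~\ref{sec:rescale}. Section~\ref{sec:algo} gives the resulting algorithm and its limits, and Section~\ref{sec:tree} treats trees. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weighted Automata}
To treat both semirings at once we write them multiplicatively. Throughout, $\Sr$ is one of
\[
 \spt=([0,\infty),+,\times)\qquad\text{and}\qquad\smt=([0,\infty),\max,\times).
\]
The logarithm identifies $\smt$ with the max-plus semiring. Unlike~\cite{UH17} we do not use the weight $\infty$. Sums in $\Sr$ are written $\sum^{\Sr}$. Products of matrices and vectors are taken in $\Sr$, and inequalities between them are entrywise. In both semirings,
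\begin{equation}\label{eq:maxsum}
 \max_{1\le i\le n}x_i\;\le\;\ssum_{1\le i\le n}x_i\;\le\;n\max_{1\le i\le n}x_i .
\end{equation}
We write $\mathbf{1}_T$ for the indicator vector of a set $T$, and $\mathbf{1}_p$ for $\mathbf{1}_{\{p\}}$.

\begin{definition}[weighted automaton, language]
A \emph{weighted automaton} $\A=(Q,\Sigma,M,\alpha,\beta)$ has a finite nonempty state space $Q$, a finite alphabet $\Sigma$, matrices $M(a)\in[0,\infty)^{Q\times Q}$ for $a\in\Sigma$, a row vector $\alpha$ and a column vector $\beta$. A state $q$ is \emph{initial} if $\alpha_q\ne0$ and \emph{final} if $\beta_q\ne0$. We put $M(a_1\cdots a_m)=M(a_1)\cdots M(a_m)$ and $L(\A)(w)=\alpha M(w)\beta$.
\end{definition}

Subscripts, as in $M_\A$, indicate the automaton. Automata that are compared have the same alphabet.

\begin{definition}[scaling, tensor power]
For $\lambda>0$, the automaton $\lambda\cdot\A$ is obtained by multiplying every $M(a)$ by $\lambda$. For $k\ge1$, the automaton $\A^{\otimes k}$ has state space $Q^k$, and its data are the Kronecker powers $M(a)^{\otimes k}$, $\alpha^{\otimes k}$ and $\beta^{\otimes k}$.
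\end{definition}

The transition matrix of $\A^{\otimes k}$ on a word $w$ is $M(w)^{\otimes k}$. Thus
\begin{equation}\label{eq:power}
 L(\lambda\cdot\A)(w)=\lambda^{|w|}L(\A)(w),\qquad L(\A^{\otimes k})(w)=L(\A)(w)^k .
\end{equation}

\subsection{Simulation Matrices}
\begin{definition}[simulation matrices~\cite{UH17}]\label{def:sim}
We write $\A\fwd\B$ if some $X\in[0,\infty)^{Q_\B\times Q_\A}$ satisfies
\[
 \alpha_\A\le\alpha_\B X,\qquad XM_\A(a)\le M_\B(a)X\ \ (a\in\Sigma),\qquad X\beta_\A\le\beta_\B .
\]
We write $\A\bwd\B$ if some $X\in[0,\infty)^{Q_\A\times Q_\B}$ satisfies
\[
 \alpha_\A X\le\alpha_\B,\qquad M_\A(a)X\le XM_\B(a)\ \ (a\in\Sigma),\qquad\beta_\A\le X\beta_\B .
\]
We write $\A\fin\B$ if $\A\bwd\Z\fwd\B$ for some (finite) weighted automaton $\Z$. A \emph{chain of simulations} is a finite sequence of (finite) weighted automata in which each is related to the next by $\fwd$ or $\bwd$.
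\end{definition}

The middle inequalities extend from letters to words by induction. Hence all these relations are \emph{sound}: they imply $L(\A)\sqsubseteq L(\B)$. An automaton and its partial executions are related by simulations in both directions~\cite[Section~4.3]{UH17}, so a proof that uses partial execution yields a chain of simulations.

\section{Finite Simulations and Blockwise Domination}\label{sec:dom}
Language inclusion compares total weights. In this section we show that simulations compare weights on all parts of a word simultaneously, and that a strict form of this property suffices to construct a simulation.

\begin{definition}[path, blockwise domination]
Let $\uu=(u_1,\dots,u_m)$, $m\ge1$, be a sequence of words, called \emph{blocks}. A \emph{path} of $\A$ over $\uu$ is a sequence $\pi=(p_0,\dots,p_m)$ of states such that $p_0$ is initial, $p_m$ is final, and $M_\A(u_i)_{p_{i-1},p_i}\ne0$ for all $i$. Its $i$-th \emph{reward} is
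\[
 r_i(\pi)=\ln M_\A(u_i)_{p_{i-1},p_i}.
\]
For $\theta\in\mathbb{R}$ and an integer $N\ge1$, we say that $\B$ \emph{dominates $\A$ with margin $\theta$ at scale $N$} if the following holds. For every $\uu$ whose blocks have length at least $N$ and every path $\pi$ of $\A$ over $\uu$, some path $\rho$ of $\B$ over $\uu$ satisfies $r_i(\rho)\ge r_i(\pi)+\theta$ for all $i$.
\end{definition}

\subsection{Incompleteness of Chains of Simulations}
\begin{proposition}[simulations dominate]\label{prop:necessary}
If there is a chain of simulations from $\A$ to $\B$, then $\B$ dominates $\A$ at scale $1$ with some (possibly negative) margin.
\end{proposition}
\begin{proof}
Margins add up along a chain, so consider a single forward simulation $X$. Let $(p_0,\dots,p_m)$ be a path of $\A$ over $\uu$. Since $\alpha_\A\le\alpha_\B X$, some initial state $q_0$ has $X_{q_0,p_0}\ne0$. Given $q_{i-1}$ with $X_{q_{i-1},p_{i-1}}\ne0$, the inequality $XM_\A(u_i)\le M_\B(u_i)X$ and~\eqref{eq:maxsum} provide $q_i$ with
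\[
 0<X_{q_{i-1},p_{i-1}}\,M_\A(u_i)_{p_{i-1},p_i}\le|Q_\B|\,M_\B(u_i)_{q_{i-1},q_i}\,X_{q_i,p_i}.
\]
The state $q_m$ is final because $X\beta_\A\le\beta_\B$. The ratios between nonzero entries of $X$ are bounded, which gives the margin. For a backward simulation, choose $q_m,\dots,q_0$ in the same way, starting from the end.
\end{proof}

\begin{example}[a robust inclusion without a chain]\label{ex:incomplete}
Let $\Sigma=\{a,b\}$. Let $\A$ have one state, with $M_\A(a)=M_\A(b)=2$. Let $\B$ have states $1,2$, with $M_\B(a)=\mathrm{diag}(4,1)$ and $M_\B(b)=\mathrm{diag}(1,4)$. All initial and final weights are $1$. Then $L(\A)\sqsubseteq L(\B)$, since one of the two letters makes up at least half of any word.

We claim that, \emph{for odd $k$ and $\kappa<2$, there is no chain of simulations from $\A^{\otimes k}$ to $\kappa\cdot\B^{\otimes k}$.} Take $\uu=(a^t,b^t)$. Both rewards of the path of $\A^{\otimes k}$ equal $t\ln2^k$. A path of $\kappa\cdot\B^{\otimes k}$ stays in one state. If $j$ components of that state equal $1$, its rewards are $t\ln(\kappa4^j)$ and $t\ln(\kappa4^{k-j})$. One of them is at most $t\ln(\kappa2^{k-1})$. As $t\to\infty$, this contradicts Proposition~\ref{prop:necessary}.

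The case $k=1$, $\kappa=4/3$ is~\eqref{eq:intro}, after all automata in the chain are scaled by $3/4$. In contrast, $\A^{\otimes2}\fwd\B^{\otimes2}$ is witnessed by $X=\mathbf{1}_{(1,2)}$.
\end{example}

\subsection{Constructing Simulations from Domination}
\begin{proposition}[domination yields a simulation]\label{prop:sufficient}
Assume that $L(\A)\sqsubseteq L(\B)$, and that for every $\theta$ there is a scale at which $\B$ dominates $\A$ with margin $\theta$. Then $\A\fin\B$.
\end{proposition}

We first describe the intermediate automaton as an invariant family of pairs of vectors, in the spirit of~\cite{BKK17}. A \emph{pair} $z=(x_z,y_z)$ consists of nonnegative column vectors indexed by $Q_\A$ and $Q_\B$, respectively. It is \emph{safe} if $\alpha_\A x_z\le\alpha_\B y_z$. Words act on pairs by $v\cdot(x,y)=(M_\A(v)x,M_\B(v)y)$. For a finite set $Z$ of pairs, let $\langle Z\rangle$ be the set of pairs $(x,y)$ for which there are coefficients $c_z\ge0$ with
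\[
 x\le\ssum_{z\in Z}c_zx_z\qquad\text{and}\qquad\ssum_{z\in Z}c_zy_z\le y .
\]
Clearly $v\cdot\langle Z\rangle\subseteq\langle v\cdot Z\rangle$, and $Z'\subseteq\langle Z\rangle$ implies $\langle Z'\rangle\subseteq\langle Z\rangle$. Put $z_0=(\beta_\A,\beta_\B)$.

\begin{lemma}\label{lem:family}
Let $Z$ be a finite nonempty set of safe pairs such that $z_0\in\langle Z\rangle$ and $a\cdot Z\subseteq\langle Z\rangle$ for all $a\in\Sigma$. Then $\A\fin\B$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the matrices with columns $x_z$ and $y_z$. Define $\Z$ on the state space $Z$ as follows. The vector $\beta_\Z$ lists coefficients witnessing $z_0\in\langle Z\rangle$. The column $z$ of $M_\Z(a)$ lists coefficients witnessing $a\cdot z\in\langle Z\rangle$. Finally $\alpha_\Z=\alpha_\A X$. Then $X$ witnesses $\A\bwd\Z$ and $Y$ witnesses $\Z\fwd\B$; the inequality $\alpha_\Z\le\alpha_\B Y$ is safety.
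\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
Let $n=|Q_\A|$ and let $F$ be the set of final states of $\B$. Choose $c>0$ and then $\Theta\ge n$ such that
\begin{align*}
 cn\max_p(\beta_\A)_p&\le(\beta_\B)_q&&\text{for all final $q$},\\
 n\max_p(\alpha_\A)_p&\le c\,\Theta\,(\alpha_\B)_q&&\text{for all initial $q$}.
\end{align*}
Let $N$ be a scale for the margin $\ln\Theta$. For $T'\subseteq Q_\B$ define
\[
 \mathrm{pre}(p,u,p',T')=\{q\mid\exists q'\in T'.\ M_\B(u)_{q,q'}\ge\Theta M_\A(u)_{p,p'}\}.
\]
Write $[p,T]$ for the pair $(\mathbf{1}_p,c\mathbf{1}_T)$. Let $G$ be the least set of such pairs that contains $[p,F]$ for each final $p$, and contains $[p,\mathrm{pre}(p,u,p',T')]$ whenever $[p',T']\in G$, $|u|=N$ and $M_\A(u)_{p,p'}\ne0$. This finite set has three properties.

(i) \emph{$z_0\in\langle G\rangle$.} Give $[p,F]$ the coefficient $(\beta_\A)_p$, and use the choice of $c$.

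(ii) \emph{$u\cdot G\subseteq\langle G\rangle$ for $|u|=N$.} For $[p',T']\in G$, give $[p,\mathrm{pre}(p,u,p',T')]$ the coefficient $M_\A(u)_{p,p'}$. The first components sum to $M_\A(u)\mathbf{1}_{p'}$. In the second component there are at most $n\le\Theta$ terms, and each is at most $\Theta^{-1}M_\B(u)\,c\mathbf{1}_{T'}$ by the definition of $\mathrm{pre}$.

(iii) \emph{$v\cdot g$ is safe for $g\in G$ and $|v|\ge N$.} Let $g=[p_1,T_1]$. Its derivation in $G$ gives blocks $u_2,\dots,u_m$ of length $N$ and pairs $[p_i,T_i]$ with $p_m$ final, $T_m=F$, $M_\A(u_i)_{p_{i-1},p_i}\ne0$ and $T_{i-1}=\mathrm{pre}(p_{i-1},u_i,p_i,T_i)$ for $2\le i\le m$. We may assume $\alpha_\A M_\A(v)\mathbf{1}_{p_1}\ne0$. Choose an initial state $p_0$ maximizing $M_\A(v)_{p_0,p_1}$. Then $(p_0,\dots,p_m)$ is a path over $(v,u_2,\dots,u_m)$, so it is dominated by a path $(q_0,\dots,q_m)$ of $\B$. Downward induction shows $q_i\in T_i$ for $i\ge1$. Therefore
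\[
 \alpha_\B M_\B(v)\,c\mathbf{1}_{T_1}\;\ge\;c\,\Theta\,(\alpha_\B)_{q_0}M_\A(v)_{p_0,p_1}\;\ge\;\alpha_\A M_\A(v)\mathbf{1}_{p_1}.
\]

Now put
\[
 Z=\{v\cdot z_0\mid|v|<2N\}\cup\{v\cdot g\mid g\in G,\ N\le|v|<2N\}.
\]
Its members are safe, by language inclusion and by (iii). Consider $av\cdot g$ for a member $v\cdot g$ of $Z$, where $g\in G\cup\{z_0\}$. If $|av|<2N$, it belongs to $Z$. Otherwise $av=v'u$ with $|v'|=|u|=N$. By (i) and (ii) we have $u\cdot g\in\langle G\rangle$, hence $av\cdot g\in\langle v'\cdot G\rangle\subseteq\langle Z\rangle$. Lemma~\ref{lem:family} applies.
\end{proof}

\section{Completeness of Simulations between Tensor Powers}\label{sec:main}
\subsection{The Completeness Theorem}
Let $b_{\max}$ and $b_{\min}$ be the largest and smallest nonzero transition weights of $\B$, both taken to be $1$ if there are none. Define
\[
 \Delta_\B=|Q_\B|\,\frac{b_{\max}}{b_{\min}},\qquad\kappa_\B=2\,\Delta_\B^{\,|Q_\B|^2}.
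\]

\begin{theorem}[completeness]\label{thm:main}
For weighted automata $\A$ and $\B$ over the plus-times or the max-plus semiring, the following are equivalent.
\begin{enumerate}
\item $L(\A)\sqsubseteq L(\B)$.
\item $\A^{\otimes k}\fin\kappa_\B\cdot\B^{\otimes k}$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

By Example~\ref{ex:incomplete}, the constant $\kappa_\B$ cannot be replaced by factors that tend to $1$ as $k\to\infty$, even if arbitrary chains are allowed.

\begin{corollary}[robust inclusions have finite proofs]\label{cor:robust}
Let $\lambda>1$. If $L(\lambda\cdot\A)\sqsubseteq L(\B)$, then $\A^{\otimes k}\fin\B^{\otimes k}$ for every integer $k\ge\log_\lambda\kappa_\B$. Conversely, $\A^{\otimes k}\fin\B^{\otimes k}$ for a single $k$ implies $L(\A)\sqsubseteq L(\B)$.
\end{corollary}
\begin{proof}
Apply the theorem to $\A$ and $\lambda^{-1}\cdot\B$, whose constant is again $\kappa_\B$. This gives $\A^{\otimes k}\fin\kappa_\B\lambda^{-k}\cdot\B^{\otimes k}$, where $\kappa_\B\lambda^{-k}\le1$. A forward simulation remains one when the weights of its target are increased. The converse follows from soundness and~\eqref{eq:power}.
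\end{proof}

The proof of Theorem~\ref{thm:main} runs as follows. By Example~\ref{ex:incomplete}, a single path of $\B$ cannot always match a path of $\A$ on every block. We show that a \emph{random} path can, in expectation. If it could not, duality would give weights on the blocks under which every path of $\B$ does badly. Stretching each block by its weight would then produce a word that violates the inclusion. We next round $k$ random paths to $k$ actual paths, with a loss that does not depend on $k$, and apply Proposition~\ref{prop:sufficient}.

\subsection{Randomized Domination}
The following lemma makes precise what it means to stretch a word by a real factor. For a vector $x$ we write $x^s$ for its entrywise power.

\begin{lemma}[rescaling]\label{lem:rescale}
Let $M\colon\Sigma\to[0,\infty)^{Q\times Q}$ and $n=|Q|$. Let $W\ge1+\ln n$ be such that $W\ge1+\ln n+|\ln M(a)_{p,q}|$ for all nonzero entries. For every $\eps>0$ there is $C$ with the following property. For every nonnegative row vector $x$, every word $w$ and every real $s>0$, there is a word $w'$ such that
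\[
 \bigl||w'|-s|w|\bigr|\le E\quad\text{and}\quad
 e^{-WE}\bigl(xM(w)\bigr)^s\le x^sM(w')\le e^{WE}\bigl(xM(w)\bigr)^s,
\]
where $E=\eps s|w|+C(1+s)$.
\end{lemma}

Its proof is deferred to Section~\ref{sec:rescale}.

\begin{proposition}[randomized domination]\label{prop:random}
Assume $L(\A)\sqsubseteq L(\B)$. For every $\delta>0$ there is $N$ with the following property. For every $\uu$ whose blocks have length at least $N$ and every path $\pi$ of $\A$ over $\uu$, there is a probability distribution $\mu$ on the paths of $\B$ over $\uu$ such that
\[
 \Ex_{\rho\sim\mu}\,r_i(\rho)\;\ge\;r_i(\pi)-\delta|u_i|\qquad\text{for all }i .
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:rescale} to the disjoint union of $\A$ and $\B$, with $\eps=\delta/3W$. Take $N\ge3W(2C+1)/\delta$. Let $\pi=(p_0,\dots,p_m)$. The finite set of paths of $\B$ over $\uu$ is nonempty, since $L(\B)(u_1\cdots u_m)\ge L(\A)(u_1\cdots u_m)>0$. By the minimax theorem for finite games, it suffices to show that
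\begin{equation}\label{eq:dual}
 \max_\rho\sum_{i=1}^ms_i\bigl(r_i(\rho)-r_i(\pi)\bigr)\;\ge\;-\delta\sum_{i=1}^ms_i|u_i|
\end{equation}
for all $s_1,\dots,s_m\ge0$. By continuity we may assume that every $s_i$ is positive.

Let $x_0$ be the indicator vector of the initial states of $\B$, and put
\[
 x_i(q')=\max_q\;x_{i-1}(q)\,\bigl(M_\B(u_i)_{q,q'}\bigr)^{s_i}.
\]
The largest value of $\ln x_m$ on a final state is $\max_\rho\sum_is_ir_i(\rho)$. Apply the lemma to the row vector $(\mathbf{1}_{p_{i-1}},x_{i-1}^{1/s_i})$, the word $u_i$ and the factor $s_i$. With $E_i=\eps s_i|u_i|+C(1+s_i)$, we obtain a word $u_i'$ such that
\begin{align*}
 M_\A(u_i')_{p_{i-1},p_i}&\ge e^{s_ir_i(\pi)-WE_i},\\
 x_{i-1}M_\B(u_i')&\le e^{WE_i}\bigl(x_{i-1}^{1/s_i}M_\B(u_i)\bigr)^{s_i}\le e^{W(E_i+s_i)}x_i .
\end{align*}
The last step uses~\eqref{eq:maxsum} and $|Q_\B|\le e^W$. For $w'=u_1'\cdots u_m'$ it follows that
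\begin{align*}
 \ln L(\A)(w')&\ge\sum_is_ir_i(\pi)-W\sum_iE_i-K_0,\\
 \ln L(\B)(w')&\le\max_\rho\sum_is_ir_i(\rho)+W\sum_i(E_i+s_i)+K_0,
\end{align*}
where $K_0$ depends only on the initial and final vectors. Since $L(\A)(w')\le L(\B)(w')$, the left-hand side of~\eqref{eq:dual} is at least
\[
 -W\sum_is_i\bigl(2\eps|u_i|+2C+1\bigr)-2WCm-2K_0 .
\]
Replace each $s_i$ by $ts_i$, divide by $t$ and let $t\to\infty$. The last two terms disappear. Finally, $W(2\eps|u_i|+2C+1)\le\delta|u_i|$ by the choice of $\eps$ and $N$.
\end{proof}

\subsection{Rounding}
We use the integrality theorem for network flows~\cite[Chapter~19]{Sch86}: for every real flow $f$ of integer value, there is an integer flow $f'$ of the same value with $\lfloor f\rfloor\le f'\le\lceil f\rceil$ on every arc.

\begin{lemma}[rounding]\label{lem:round}
Let $\mu_1,\dots,\mu_k$ be distributions on the paths of $\B$ over $\uu$. There are paths $\rho_1,\dots,\rho_k$ of $\B$ over $\uu$ such that, for all $i$,
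\[
 \sum_{j=1}^kr_i(\rho_j)\;\ge\;\sum_{j=1}^k\Ex_{\rho\sim\mu_j}\,r_i(\rho)-|Q_\B|^2\,|u_i|\ln\Delta_\B .
\]
\end{lemma}
\begin{proof}
Form the acyclic network with nodes $(i,q)$ for $0\le i\le m$ and $q\in Q_\B$. It has an arc from $(i-1,q)$ to $(i,q')$ if $M_\B(u_i)_{q,q'}\ne0$. A source is joined to the initial states in layer $0$, and the final states in layer $m$ are joined to a sink. Each $\mu_j$ defines a unit flow. Round the sum $f$ of these flows to an integer flow $f'$, and decompose $f'$ into $k$ paths.

Between layers $i-1$ and $i$ there are at most $|Q_\B|^2$ arcs. On them $|f'-f|\le1$, and $f'-f$ sums to zero. The nonzero entries of $M_\B(u_i)$ lie between $b_{\min}^{|u_i|}$ and $(|Q_\B|b_{\max})^{|u_i|}$, so the rewards of these arcs lie in an interval of length $|u_i|\ln\Delta_\B$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2). Soundness and~\eqref{eq:power} give $L(\A)(w)\le\kappa_\B^{|w|/k}L(\B)(w)$ for all $k$. Letting $k\to\infty$ yields (1).

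Assume (1), fix $k$, and put $\A'=\A^{\otimes k}$ and $\B'=\kappa_\B\cdot\B^{\otimes k}$. Then $L(\A')\sqsubseteq L(\B')$. Let $\theta$ be given. Take $N$ from Proposition~\ref{prop:random} for $\delta=(\ln2)/2k$, and increase it so that $N\ln2\ge2\theta$.

A path $\pi$ of $\A'$ over blocks of length at least $N$ is a $k$-tuple of paths $\pi_j$ of $\A$, and $r_i(\pi)=\sum_jr_i(\pi_j)$. Apply Proposition~\ref{prop:random} to each $\pi_j$, and Lemma~\ref{lem:round} to the resulting distributions. We obtain a path $\rho=(\rho_1,\dots,\rho_k)$ of $\B'$ with
\[
 r_i(\rho)-r_i(\pi)\;\ge\;|u_i|\bigl(\ln\kappa_\B-k\delta-|Q_\B|^2\ln\Delta_\B\bigr)\;=\;|u_i|\frac{\ln2}{2}\;\ge\;\theta .
\]
So $\B'$ dominates $\A'$ with margin $\theta$ at scale $N$. Proposition~\ref{prop:sufficient} gives $\A'\fin\B'$.
\end{proof}

\section{Rescaling of Words}\label{sec:rescale}
In this section we prove Lemma~\ref{lem:rescale} and keep its notation. By the choice of $W$, every nonzero entry of $M(w)$ satisfies $|\ln M(w)_{p,q}|\le W|w|$.

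The proof follows the vector $xM(w)$ as $w$ is read. If its entries are far apart, they fall into groups that evolve separately for a while, and we use induction on the number of groups. If the entries within each group are close, the vector is essentially described by a finite datum and one level per group. We can then repeat or delete cycles. The groups are recorded by colors.

\subsection{Colored Vectors and Copies}
\begin{definition}[colored vector]
A \emph{coloring} is a map $\chi\colon Q\to[0,\infty)$. A state is \emph{live} if its value is positive, and that value is its \emph{color}. A \emph{colored vector} $(\chi,y)$ also assigns a real number $y(q)$ to each live state. A word $w$ sends it to $(\chi w,\,y*w)$, where
\begin{align*}
 (\chi w)(q)&=\max\bigl(\{0\}\cup\{\chi(p)\mid M(w)_{p,q}\ne0\}\bigr),\\
 (y*w)(q)&=\ln\ssum_{p:\ \chi(p)=(\chi w)(q)}e^{y(p)}M(w)_{p,q}\qquad\text{for live $q$.}
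\end{align*}
\end{definition}

This is an action of $\Sigma^*$. Indeed, $\chi(uv)=(\chi u)v$, and a run on $uv$ that starts and ends with color $c$ also has color $c$ after $u$. Every color of $\chi w$ is a color of $\chi$. Monotonicity and homogeneity give the following property for colored vectors $(\chi,y)$, $(\chi,z)$, a color $c$ and real numbers $g$, $R$:
\begin{equation}\label{eq:nonexp}
 |y-z-g|\le R\text{ on color }c\quad\Longrightarrow\quad|y*w-z*w-g|\le R\text{ on color }c .
\end{equation}

\begin{definition}[copy]
Let $s>0$. A word $w'$ is an \emph{$s$-copy of $w$ at $(\chi,y)$ with error $E$} if $\chi w'=\chi w$, $\bigl||w'|-s|w|\bigr|\le E$, and $|(sy)*w'-s(y*w)|\le WE$ on all live states.
\end{definition}

We use three elementary facts.
\begin{itemize}
\item Every word is a $1$-copy of itself with error $0$.
\item A letter $a$ is an $s$-copy of itself with error $1+s$. Indeed, let $\bar y$ be the largest $y(p)$ among the states $p$ contributing to $(y*a)(q)$. Then $(y*a)(q)$ is within $W$ of $\bar y$, and $((sy)*a)(q)$ is within $W$ of $s\bar y$.
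\item If $u'$ is an $s$-copy of $u$ at $(\chi,y)$ and $v'$ is an $s$-copy of $v$ at $(\chi u,y*u)$, then $u'v'$ is an $s$-copy of $uv$ at $(\chi,y)$. The errors add, by~\eqref{eq:nonexp}.
\end{itemize}

\subsection{Induction on the Number of Colors}
Fix an integer $K\ge1$ and put
\[
 H=(n+1)^n,\qquad\eta_d=\frac{16n(n+1-d)}{K},\qquad C_d=(20KH^2)^{n+1-d}.
\]

\begin{lemma}\label{lem:induction}
Let $0\le d\le n+1$. If $\chi w$ has at least $d$ colors, then for every $y$ and every $s>0$ the word $w$ has an $s$-copy at $(\chi,y)$ with error $\eta_ds|w|+C_d(1+s)$.
\end{lemma}
\begin{proof}
We use downward induction on $d$. For $d=n+1$ the statement is vacuous. Let $d\le n$ and $T=|w|$. Let $(\chi_t,y_t)$ be the colored vector after $t$ letters of $w$. Each $\chi_t$ has at least $d$ colors. Define the \emph{spread}
\[
 \sigma_t=W^{-1}\max\{y_t(p)-y_t(q)\mid\chi_t(p)=\chi_t(q)>0\},
\]
which is $0$ if no state is live. A copy of a factor of $w$ is always taken at the colored vector where that factor begins.

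\medskip\noindent\emph{Step 1: windows.}
Cut $w$ into \emph{windows}, working from right to left. The window ending at time $t$ has length
\[
 \min\bigl\{t,\ \max\{1,\lfloor\sigma_t/4n\rfloor\}\bigr\}.
\]
Let $0=t_0<t_1<\dots<t_m=T$ be the endpoints. Only the leftmost window can be truncated by the outer minimum. Since $\max\{1,\lfloor x\rfloor\}\ge x/2$, we get
\begin{equation}\label{eq:spread}
 \sum_{i=2}^m\sigma_{t_i}\le8nT .
\end{equation}

\noindent\emph{Step 2: copying one window.}
We claim that, for every $r>0$, each window $v$ has an $r$-copy with error
\begin{equation}\label{eq:window}
 \eta_{d+1}r|v|+2C_{d+1}(1+r).
\end{equation}
For a single letter this is known. So let $v$ have length $\ell\ge2$ and end at time $t$, and let $(\chi^-,y^-)$ be the colored vector at its start. Then $\sigma_t\ge4n\ell$. Hence the at most $n$ values of $y_t$ on some color $c$ have a gap of length at least $4W\ell$. Let $\theta$ be the midpoint of this gap. Each state of color $c$ at time $t$ is either \emph{high}, with $y_t\ge\theta+2W\ell$, or \emph{low}, with $y_t\le\theta-2W\ell$. Both kinds occur.

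Choose $c^+>c$ below all the colors of $\chi^-$ that exceed $c$. Let $\tilde\chi$ be obtained from $\chi^-$ by giving the color $c^+$ to the states $p$ of color $c$ with $y^-(p)>\theta$. Let $(\tilde\chi v,\tilde y)$ be the image of $(\tilde\chi,y^-)$ under $v$. It compares with $(\chi_t,y_t)$ as follows.
\begin{itemize}
\item If $q$ is low, every $p$ contributing to $y_t(q)$ has $y^-(p)\le y_t(q)+W\ell<\theta$. So $q$ keeps the color $c$, and $\tilde y(q)=y_t(q)$.
\item If $q$ is high, then by~\eqref{eq:maxsum} some $p$ of color $c$ has $y^-(p)+\ln M(v)_{p,q}\ge y_t(q)-W$. Thus $y^-(p)\ge\theta+W\ell-W>\theta$. So $q$ gets the color $c^+$, and $y_t(q)-W\le\tilde y(q)\le y_t(q)$.
\item All other states are unaffected.
\end{itemize}
In particular $\tilde\chi v$ has at least $d+1$ colors. By induction, $v$ has an $r$-copy $v'$ at $(\tilde\chi,y^-)$ with error $E=\eta_{d+1}r\ell+C_{d+1}(1+r)$.

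We check that $v'$ is also a copy at $(\chi^-,y^-)$. Merging $c^+$ with $c$ gives $\chi^-v'=\chi_t$. Let $\tilde z$ and $z$ denote $(ry^-)*v'$ computed with $\tilde\chi$ and with $\chi^-$, respectively. They agree except at high states. At a high state $q$,
\[
 ry_t(q)-W(E+r)\;\le\;\tilde z(q)\;\le\;ry_t(q)+WE .
\]
The sum defining $z(q)$ consists of $e^{\tilde z(q)}$ and at most $n-1$ further terms, from states $p$ with $y^-(p)\le\theta$. The logarithm of each further term is at most
\[
 r\theta+W|v'|\;\le\;r\theta+W(r\ell+E)\;\le\;ry_t(q)+WE .
\]
Hence $\tilde z(q)\le z(q)\le ry_t(q)+W(E+1)$. So $v'$ is an $r$-copy at $(\chi^-,y^-)$ with error $E+1+r$, which proves~\eqref{eq:window}.

\medskip\noindent\emph{Step 3: cuts with small spread.}
If $m\le K$, concatenating copies of the windows proves the lemma. Otherwise, by~\eqref{eq:spread}, some residue class of indices $i\in\{2,\dots,m\}$ modulo $K$ gives times $\tau_0<\dots<\tau_J$ among the $t_i$ with
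\begin{equation}\label{eq:cuts}
 \sum_{i=0}^J\bar\sigma_i\le\frac{8nT}{K},\qquad\text{where }\bar\sigma_i=\sigma_{\tau_i}.
\end{equation}
Cutting at these times gives $w=u_0u_1\cdots u_Ju_{J+1}$. Each $u_i$ consists of at most $K+1$ windows. So for every $r>0$ it has an $r$-copy with error
\begin{equation}\label{eq:piece}
 \eta_{d+1}r|u_i|+D(1+r),\qquad\text{where }D=4KC_{d+1}.
\end{equation}

Let $\Lambda$ be the set of colors of $\chi w$. These colors occur in every $\chi_t$. For $c\in\Lambda$, let $h_i(c)$ be the largest value of $y_{\tau_i}$ on color $c$. Say that a colored vector $z$ is \emph{$R$-close} to $g\in\mathbb{R}^\Lambda$ if $|z-g(c)|\le WR$ on each color $c\in\Lambda$. Thus $y_{\tau_i}$ is $\bar\sigma_i$-close to $h_i$. For $1\le i\le J$ we have the following.
\begin{quote}
$(\star)$ Let $z$ have coloring $\chi_{\tau_{i-1}}$ and be $R$-close to $g$. Let $u'$ be an $r$-copy of $u_i$ with error $E$. Then $z*u'$ has coloring $\chi_{\tau_i}$ and is $\bigl(R+r(\bar\sigma_{i-1}+\bar\sigma_i)+E\bigr)$-close to $g+r(h_i-h_{i-1})$.
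\end{quote}
Indeed, on a color $c\in\Lambda$ the vector $z-ry_{\tau_{i-1}}$ is within $W(R+r\bar\sigma_{i-1})$ of the constant $g(c)-rh_{i-1}(c)$. By~\eqref{eq:nonexp} the same holds for $z*u'-(ry_{\tau_{i-1}})*u'$. Moreover $(ry_{\tau_{i-1}})*u'$ is within $W(E+r\bar\sigma_i)$ of $rh_i(c)$.

\medskip\noindent\emph{Step 4: copying the middle part $u=u_1\cdots u_J$.}
Consider the multigraph whose vertices are the colorings $\chi_{\tau_i}$. They take values in $\{0\}\cup\chi(Q)$, so there are at most $H$ of them. For $1\le i\le J$ there is an edge $i$ from $\chi_{\tau_{i-1}}$ to $\chi_{\tau_i}$, labeled by
\[
 V_i=\bigl(h_i-h_{i-1},\ \bar\sigma_{i-1}+\bar\sigma_i,\ |u_i|\bigr)\in\mathbb{R}^\Lambda\times\mathbb{R}^2 .
\]
Cut the walk $1,\dots,J$ at the first visit to each vertex. From each of the at most $H$ segments, remove simple cycles until a simple path remains. What is left is a walk, the \emph{skeleton}, with the original endpoints. It visits all vertices and has at most $H^2$ edges. Each removed cycle $\gamma$ has at most $H$ edges; let $V(\gamma)$ be the sum of its labels. By Carath\'eodory's theorem for cones, there are at most $n+2$ removed cycles $\gamma_j$ and reals $\lambda_j\ge0$ with
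\[
 \sum_{\gamma\text{ removed}}V(\gamma)=\sum_j\lambda_jV(\gamma_j).
\]

Build a word $u'$ by following the skeleton and writing an $s$-copy of $u_i$ for each edge $i$. For each $j$, at one visit to a vertex of $\gamma_j$, go around $\gamma_j$ exactly $\lfloor s\lambda_j\rfloor$ times, writing the words $u_i$ themselves. If $r=s\lambda_j-\lfloor s\lambda_j\rfloor$ is positive, go around once more, writing $r$-copies.

Each traversal of an edge $i$ writes an $r$-copy of $u_i$ for some $r$, and the sum of $rV_i$ over all traversals is $s\sum_{i=1}^JV_i$. The words $u_i$ themselves have error $0$. Apart from them we used at most $H^2$ copies with $r=s$ and at most $(n+2)H$ copies with $r<1$. By~\eqref{eq:piece} and $2(n+2)\le3H$, the errors sum to at most
\[
 E^*=\eta_{d+1}s|u|+4H^2D(1+s).
\]
Hence $\chi_{\tau_0}u'=\chi_{\tau_J}$ and $\bigl||u'|-s|u|\bigr|\le E^*$.

Now start from $sy_{\tau_0}$, which is $s\bar\sigma_0$-close to $sh_0$, and apply $(\star)$ along the new walk. The increments add up to $s(h_J-h_0)$. Comparing the result with $sy_{\tau_J}$ costs a further $s\bar\sigma_J$. We conclude that, on the colors in $\Lambda$,
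\begin{equation}\label{eq:middle}
 \bigl|(sy_{\tau_0})*u'-sy_{\tau_J}\bigr|\;\le\;W\Bigl(E^*+2s\sum_{i=0}^J\bar\sigma_i\Bigr).
\end{equation}

\noindent\emph{Step 5: conclusion.}
Let $w'=u_0'\,u'\,u_{J+1}'$, where $u_0'$ and $u_{J+1}'$ are $s$-copies of $u_0$ and $u_{J+1}$ as in~\eqref{eq:piece}. Every live state of $\chi w'=\chi w$ has its color in $\Lambda$. So \eqref{eq:nonexp}, \eqref{eq:cuts} and~\eqref{eq:middle} show that $w'$ is an $s$-copy of $w$ with error
\[
 \Bigl(\eta_{d+1}+\frac{16n}{K}\Bigr)sT+(4H^2+2)D(1+s)\;\le\;\eta_dsT+C_d(1+s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rescale}]
Take $K=\lceil16n(n+1)/\eps\rceil$ and $C=C_0$, so that $\eta_0\le\eps$. Let $\chi$ be the indicator of the support of $x$, and let $y=\ln x$ on that support. For every word $v$, the live states of $\chi v$ form the support of both $xM(v)$ and $x^sM(v)$. On them, $y*v=\ln(xM(v))$ and $(sy)*v=\ln(x^sM(v))$. Now apply Lemma~\ref{lem:induction} with $d=0$.
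\end{proof}

\section{Algorithm and Discussions}\label{sec:algo}
For algorithmic statements the weights are \emph{rational}. In the max-plus case this refers to the logarithms of the nonzero weights.

\begin{algorithm}[inclusion by tensor powers]\label{algo}\mbox{}

\noindent\textbf{Input}: Automata $\A$ and $\B$ with rational weights.

\noindent\textbf{Output}: ``Yes'' or ``No,'' according to whether $L(\A)\sqsubseteq L(\B)$.

\noindent\textbf{Procedure}: For $j=1,2,\dots$, answer ``No'' if a word of length at most $j$ violates the inclusion. Answer ``Yes'' if $\A^{\otimes k}\bwd\Z\fwd\B^{\otimes k}$ for some $k\le j$ and some $\Z$ with at most $j$ states.
\end{algorithm}

The second test is decidable. For each choice of zero entries it is an existential sentence over the ordered field of reals, or over the ordered additive group of reals in the max-plus case.

Call an instance $(\A,\B)$ \emph{tight} if $L(\A)\sqsubseteq L(\B)$ holds but $L(\lambda\cdot\A)\sqsubseteq L(\B)$ fails for every $\lambda>1$.

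\begin{corollary}[almost all instances are settled]\label{cor:null}
Algorithm~\ref{algo} never gives a wrong answer, and it terminates on every instance that is not tight. For fixed alphabet, state spaces and positions of zero weights, the tight instances form a nowhere dense set of Lebesgue measure zero in the space of real weights.
\end{corollary}
\begin{proof}
The first statement follows from Corollary~\ref{cor:robust}. For the second, use logarithmic coordinates. If $\A$ has no transitions, no instance is tight. Otherwise the sets $\{(\lambda\cdot\A,\B)\mid\lambda>0\}$ are parallel lines, each containing at most one tight instance. The set of tight instances is Borel, so it is null by Fubini's theorem. It lies in the boundary of the closed set of true inclusions, so it is nowhere dense.
\end{proof}

Approximate comparison can be decided on all instances. Given $\lambda>1$, search in parallel for a word violating $L(\A)\sqsubseteq L(\B)$ and for a simulation proof of $L(\A)\sqsubseteq L(\lambda\cdot\B)$. By Corollary~\ref{cor:robust}, one of the two searches succeeds.

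\begin{remark}[tight instances]
Tight instances include natural ones, such as equivalences between automata with infinite support. For them Theorem~\ref{thm:main} gives a finite proof for every $\lambda>1$, but not necessarily for $\lambda=1$. Some such exception is unavoidable, since otherwise inclusion would be decidable. Over $\spt$, it would not even be enough to assume a constant margin $2L(\A)\le L(\B)$. To see this, compare a probabilistic automaton with the constant $1/2$ and apply Theorem~\ref{thm:CL} below.
\end{remark}

\begin{remark}[size]
The exponent $k$ in Corollary~\ref{cor:robust} is polynomial in $|Q_\B|$, $\ln(b_{\max}/b_{\min})$ and $1/\ln\lambda$. The intermediate automaton, however, combines a subset construction over $Q_\B^k$ with a lookahead of $2N$ letters, and it is very large. We have not implemented the construction and make no claim about its practical efficiency.
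\end{remark}

\section{Incompleteness for Weighted Tree Automata}\label{sec:tree}
In this section we show that Corollary~\ref{cor:robust} fails for trees, and that no other effective proof method can take the place of simulations.

A \emph{weighted tree automaton} $(Q,\Sigma,M,\alpha)$ over a finite ranked alphabet has a $Q\times Q^d$ matrix $M(a)$ for each symbol $a$ of arity $d$. Its language is $L(t)=\alpha\,\Phi(t)$, where
\[
 \Phi\bigl(a(t_1,\dots,t_d)\bigr)=M(a)\bigl(\Phi(t_1)\otimes\dots\otimes\Phi(t_d)\bigr).
\]
Scaling all $M(a)$ by $\lambda$ multiplies $L(t)$ by $\lambda^{|t|}$, where $|t|$ is the number of nodes.

\begin{theorem}[no complete method for trees]\label{thm:tree}
Fix either semiring and a rational weight $\lambda>1$. There is no recursively enumerable set of pairs $(\A,\B)$ of tree automata with rational weights that
\begin{itemize}
\item contains every pair with $L(\lambda\cdot\A)\sqsubseteq L(\B)$, and
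\item contains no pair with $L(\A)\not\sqsubseteq L(\lambda\cdot\B)$.
\end{itemize}
\end{theorem}

We reduce from the following problem. A \emph{probabilistic automaton} has one initial state, rational stochastic transition matrices $P(a)$ and a set of accepting states. Let $\mathrm{rej}(w)$ be the probability of ending in a non-accepting state after reading $w$.

\begin{theorem}[Condon and Lipton~\cite{CL89}; see also~\cite{MHC03,Rote24}]\label{thm:CL}
It is undecidable whether a given probabilistic automaton has a word with $\mathrm{rej}(w)<1/4$, even under the promise that otherwise $\mathrm{rej}(w)>3/4$ for all $w$.
\end{theorem}

Fix such an automaton with state space $Q$, and a common denominator $d\ge2$ of its probabilities. Choose maps $\delta_{a,j}\colon Q\to Q$, for $j\in\mathbb{Z}/d$, such that $\delta_{a,j}(q)=q'$ for exactly $d\,P(a)_{q,q'}$ values of $j$. We consider trees whose inner nodes carry letters, all of arity $d$, and whose leaves carry a single symbol $\diamond$. Let $\ell(t)$ be the number of leaves; then $|t|\le2\ell(t)$.

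A \emph{shift assignment} $\xi$ chooses an element of $\mathbb{Z}/d$ at each inner node. It determines a state at every node. The root gets the initial state. A node with letter $a$, state $q$ and shift $i$ gives its $j$-th child the state $\delta_{a,i+j}(q)$. Let $R(t,\xi)$ be the number of leaves that get a non-accepting state.

\begin{lemma}\label{lem:shift}\mbox{}
\begin{enumerate}
\item For every tree $t$ and uniformly random $\xi$, we have $\Ex\,R(t,\xi)\ge\ell(t)\inf_w\mathrm{rej}(w)$.
\item Let $t_w$ be the complete tree in which every branch reads $w$. Then $R(t_w,\xi)=\ell(t_w)\,\mathrm{rej}(w)$ for every $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Along a fixed branch, the indices $i+j$ are independent and uniform. So the state at its leaf is distributed as the state of the probabilistic automaton after the word on that branch. Sum over the leaves.

2. The multiset of states given to the children of a node does not depend on the shift. By induction on $h$, the proportion of nodes at depth $h$ in state $q$ is therefore the probability of being in $q$ after $h$ letters of $w$.
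\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\A$ be the one-state automaton with $L(\A)(t)=\lambda^{4\ell(t)}$. Let $\B$ have state space $Q$, with initial weight $1$ on the initial state and $0$ elsewhere. The symbol $\diamond$ has weight $1$ in accepting states and $\lambda^8$ in the others. For a letter $a$ and $\mathbf{q}\in Q^d$, let $\nu$ be the number of shifts $i$ with $(\delta_{a,i+j}(q))_j=\mathbf{q}$. Put $M_\B(a)_{q,\mathbf{q}}=\nu/d$ over $\spt$, and $M_\B(a)_{q,\mathbf{q}}=\min\{\nu,1\}$ over $\smt$. By induction on trees,
\[
 L(\B)(t)=\Ex\,\lambda^{8R(t,\xi)}\ \text{ over }\spt,\qquad L(\B)(t)=\max_\xi\lambda^{8R(t,\xi)}\ \text{ over }\smt .
\]
In both cases $L(\B)(t)\ge\lambda^{8\Ex R(t,\xi)}$, by Jensen's inequality.

If $\mathrm{rej}(w)>3/4$ for all $w$, then Lemma~\ref{lem:shift}.1 gives, for all $t$,
\[
 L(\B)(t)\ge\lambda^{6\ell(t)}\ge\lambda^{|t|}L(\A)(t).
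\]
If $\mathrm{rej}(w)<1/4$ for some $w$, then Lemma~\ref{lem:shift}.2 gives
\[
 \lambda^{|t_w|}L(\B)(t_w)<\lambda^{4\ell(t_w)}=L(\A)(t_w).
\]
Given a set as in the statement, we could enumerate it while searching for a word with $\mathrm{rej}(w)<1/4$. This would decide the problem in Theorem~\ref{thm:CL}.
\end{proof}

The same construction settles a second relaxation of inclusion. The \emph{big-O problem} takes two max-plus automata with weights in $\mathbb{N}\cup\{-\infty\}$, computing functions $f$ and $g$ in additive notation. It asks whether $f\le cg+c$ for some constant $c$. On words it is PSPACE-complete~\cite{DPT25}.

\begin{corollary}[big-O for trees]
The big-O problem for max-plus tree automata is undecidable.
\end{corollary}
\begin{proof}
It is undecidable whether a probabilistic automaton satisfies $\inf_w\mathrm{rej}(w)=0$~\cite{GO10}. Add a letter that acts as the identity; this does not change the infimum. The functions $f(t)=\ell(t)$ and $g(t)=\max_\xi R(t,\xi)$ are computed by max-plus tree automata, as above. If the infimum is $\eta>0$, then $g\ge\eta f$ by Lemma~\ref{lem:shift}.1. If it is $0$, then for every $c>0$ there is a word $w$ with $\mathrm{rej}(w)<1/2c$, and we can pad it so that $\ell(t_w)>2c$. Lemma~\ref{lem:shift}.2 then gives $f(t_w)>cg(t_w)+c$.
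\end{proof}

\section{Related Work}\label{sec:related}
Simulation matrices, their soundness and partial execution are taken from~\cite{UH17}, which instantiates the categorical theory of~\cite{Has06}. For language \emph{equivalence}, finite chains of matrix simulations with equalities in place of inequalities are complete over several semirings, including the nonnegative reals, though not over the tropical semiring~\cite{BLS05,EM10,SW18}. Bonchi, K\"onig and K\"upper~\cite{BKK17} use relations between vectors, closed under linear combinations, to check weighted inclusion. Lemma~\ref{lem:family} is a matrix form of that idea.

Colcombet and Daviaud~\cite{CD16} gave an algorithm that, for distance automata computing $f$ and $g$, distinguishes $f\le(1-\eps)g$ from $f\not\le g$. Daviaud, Guillon and Merlet~\cite{DGM17} derived from it an approximation algorithm for growth rates of tropical matrix products. The algorithm of~\cite{CD16} approximates the closure of a set of tropical matrices under products, and it is the closest precursor of Lemma~\ref{lem:rescale}. Our lemma realizes every real scaling factor by an actual word, which is what the duality argument needs, and it holds over both semirings. Two ingredients of its proof are familiar: the decomposition of a walk into a skeleton and cycles, and the separation of states by large gaps, which is used in the determinization of tropical automata (see e.g.~\cite{AAS26}). Comparison up to a constant factor in the values is a different relaxation. It is undecidable over the nonnegative rationals~\cite{CKMP22} and decidable for max-plus word automata~\cite{DPT25}.

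Giving the simulating player several runs at once is known from multi-pebble simulations~\cite{Ete02} and from token games for history-determinism~\cite{BK18,BL22}. There the aim is that one of the runs succeeds, whereas in a tensor power the weights of all runs are multiplied.

The form of Theorem~\ref{thm:main} is inspired by Strassen's theory of asymptotic spectra~\cite{Str88} and by Fritz's extensions of it~\cite{Fri23}. In those results, a comparison of large powers is equivalent to inequalities under all monotone homomorphisms, and the difficulty in an application is to identify these homomorphisms. We do not use that theory. Theorem~\ref{thm:main} says that, for finite simulations, the evaluations at words are the only obstructions.

\section{Conclusions and Future Work}\label{sec:concl}
Finite backward-forward simulations between tensor powers characterize language inclusion over the plus-times and max-plus semirings, with a loss that is independent of the exponent. They therefore prove every robust inclusion between word automata. For tree automata, no sound effective method does so.

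Several questions remain. We do not know the smallest possible size of the intermediate automaton. A practical version of the method would probably search directly for the fractional flows of Proposition~\ref{prop:random}, without forming tensor powers. For trees, the automata in our reduction can have exponentially many runs, and completeness may hold under bounded ambiguity. Finally, it would be interesting to extend the completeness theorem to infinite words, with B\"uchi or limit-average conditions.

\end{document}
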